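# A short proof of the Cheng–Ribeiro–Zhou inequality for compact Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Ribeiro and Zhou bounded the Euler characteristic of a compact four-dimensional shrinking Ricci soliton from below in terms of the oscillation of its potential. We prove their theorem, including the equality case, from the Gauss–Bonnet–Chern formula and two integrations by parts. The same two identities give a stronger inequality, which raises their threshold for the Hitchin–Thorpe inequality from $\log 5$ to $\log(3+2\sqrt3)$.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian four-manifold with a smooth function $f$ such that
$$
\operatorname{Ric}+\operatorname{Hess}f=\tfrac12 g. \tag{1}
$$
Write $S$ for the scalar curvature, $W$ for the Weyl tensor (normed as an endomorphism of $\Lambda^2$), and
$$
V=\operatorname{Vol}(M),\qquad K=e^{f_{\max}-f_{\min}}.
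$$
All integrals are over $M$, with respect to the Riemannian measure.

**Theorem 1** (Cheng–Ribeiro–Zhou [6, Theorem 1]). *We have*
$$
8\pi^2\chi(M)\ \ge\ \int|W|^2+\frac{V}{24}\,(5-K).
$$
*Equality holds if and only if $g$ is Einstein, in which case $f$ is constant.*

### Previous work

H.-D. Cao [3] asked whether every oriented soliton as above satisfies the Hitchin–Thorpe inequality $2\chi\ge3|\tau|$, where $\tau$ is the signature. Ma [9] proved this when $\int S^2\le 6V$, and Theorem 1 gives it when $K\le5$. Other sufficient conditions appear in [4, 5, 12]; see [10] for a survey.

The proof of Theorem 1 in [6] works on the sublevel sets $\{f<t\}$. It first controls the critical set and the level sets of $f$, using results of Colding–Minicozzi [7] and Han–Hardt–Lin [8]. It then applies the coarea formula to derive an ordinary differential equation for an iterated integral over the sublevel sets, solves the equation, and estimates the solution.

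In 2026 Belo [1] proved an analogue for quasi-Einstein manifolds. He handles the critical set by real analyticity, but retains the coarea lemma of [7] and the differential equation. I know of no earlier proof that avoids the sublevel sets.

### What is new

Section 2 proves Theorem 1 without level sets, the coarea formula or an ordinary differential equation. The idea is to consider the nonnegative function
$$
q=|\operatorname{Ric}-\operatorname{Hess}f|^2 .
$$
The inequality of Theorem 1 becomes an identity if $K$ is replaced by the mean of $q$. On the other hand, the mean of $q$ with weight $e^{-f}$ is exactly $1$. Removing the weight costs at most a factor $K$.

Section 3, which is not needed for Theorem 1, obtains a stronger result from the same identities.

**Theorem 2.** *We have*
$$
8\pi^2\chi(M)\ \ge\ \int|W|^2+\frac{V}{24}\left(4-\frac{(K-1)^2}{K+1}\right),
$$
*with equality if and only if $f$ is constant. If $M$ is oriented and $f_{\max}-f_{\min}\le\log(3+2\sqrt3)$, then $2\chi(M)>3|\tau(M)|$.*

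Since $5-K=4-(K-1)$, this improves Theorem 1 whenever $f$ is nonconstant. The threshold rises from about $1.609$ to about $1.866$.

### Facts used

The proof of Theorem 1 uses only the divergence theorem and three classical formulas, valid on every closed Riemannian four-manifold (see [2]). The first two are the contracted Bianchi and Ricci identities:
$$
\operatorname{div}\operatorname{Ric}=\tfrac12\,dS,\qquad
\operatorname{div}\operatorname{Hess}f=d\Delta f+\operatorname{Ric}(\nabla f,\cdot). \tag{2}
$$
The third is the Gauss–Bonnet–Chern formula:
$$
8\pi^2\chi(M)=\int|W|^2+\frac1{24}\int\bigl(4S^2-12|\operatorname{Ric}|^2\bigr). \tag{3}
$$
No result about Ricci solitons is assumed.

## 2. Proof of Theorem 1

Put $H=\operatorname{Hess}f$. The trace of (1) gives $\Delta f=2-S$. By (2), the divergence of (1) then gives $\operatorname{Ric}(\nabla f,\cdot)=\frac12dS=\operatorname{div}\operatorname{Ric}$. Hence the tensors
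$$
e^{-f}\operatorname{Ric}\qquad\text{and}\qquad T=8\operatorname{Ric}-(4S+2)g
$$
are divergence free, and integration by parts yields
$$
\int\langle\operatorname{Ric},H\rangle\,e^{-f}=0,\qquad \int\langle T,H\rangle=0. \tag{4}
$$

Let $q=|\operatorname{Ric}-H|^2\ge0$. Since $|\operatorname{Ric}+H|^2=|\frac12g|^2=1$, we have $q=1-4\langle\operatorname{Ric},H\rangle$. The first identity in (4) therefore gives
$$
e^{-f_{\max}}\int q\ \le\ \int q\,e^{-f}\ =\ \int e^{-f}\ \le\ e^{-f_{\min}}\,V. \tag{5}
$$
Thus $\int q\le KV$.

Substituting $H=\frac12g-\operatorname{Ric}$, we find
$$
q=1-2S+4|\operatorname{Ric}|^2,\qquad
\langle T,H\rangle=4S^2-2S-4-8|\operatorname{Ric}|^2. \tag{6}
$$
So $4S^2-12|\operatorname{Ric}|^2=5-q+\langle T,H\rangle$. By (3) and the second identity in (4),
$$
8\pi^2\chi(M)-\int|W|^2\ =\ \frac1{24}\int(5-q)\ \ge\ \frac V{24}\,(5-K). \tag{7}
$$

Equality in (7) forces equality in the last step of (5), so $f$ is constant and $g$ is Einstein. Conversely, if $g$ is Einstein, then $\Delta f=2-S$ is constant and has integral zero. So $f$ is harmonic, hence constant, and equality holds in (5) and (7). ∎

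**Credit for the ingredients.** The identity $\operatorname{div}(e^{-f}\operatorname{Ric})=0$ is standard; see, for example, [11, §3]. The equality in (7) is a rewriting of a known formula for $\chi(M)$; see [9] and [6, Lemma 1]. The derivation of that formula in [10] also pairs $\operatorname{Ric}$ with $H$. The weight $e^{-f}$ plays the role of the integrating factor in [6], and $q\ge0$ is equivalent to the bound $S-2|\operatorname{Ric}|^2\le\frac12$ used there. Expressing both integral identities through $q$ is what allows the single line (5) to replace the sublevel-set argument.

## 3. Proof of Theorem 2

If $f$ is constant, equality holds by Theorem 1. Suppose that $k=K-1>0$, and set
$$
x=S-2,\qquad y=4\bigl|\operatorname{Ric}-\tfrac S4g\bigr|^2\ge0,\qquad s=\frac{e^{f_{\max}-f}-1}{k}\in[0,1].
$$
Then $\int x=-\int\Delta f=0$. Since $4|\operatorname{Ric}|^2=S^2+y$, the formulas (6) read
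$$
q-1=x^2+2x+y,\qquad \langle T,H\rangle=2x^2+6x-2y .
$$
The second identity in (4) gives $\int y=\int x^2$, and so
$$
\int(q-1)=2\int x^2. \tag{8}
$$
The first identity in (4) says that $\int(1+ks)(q-1)=0$. Together with (8) and $sy\ge0$, this gives
$$
\int ks\,(x^2+2x)\ \le\ -2\int x^2. \tag{9}
$$

Now consider the algebraic identity
$$
(1-s)(2x-k)^2+s\bigl((k+2)x+k\bigr)^2=4x^2-4kx+k^2+(k+4)\,ks\,(x^2+2x).
$$
Its left side is nonnegative. It equals $k^2>0$ wherever $x=0$, and such a point exists because $M$ is connected and $\int x=0$. Integrating and using (9), we get
$$
0<4\int x^2+k^2V-2(k+4)\int x^2=k^2V-2(k+2)\int x^2 .
$$
By (8),
$$
\int(q-1)<\frac{k^2}{k+2}\,V=\frac{(K-1)^2}{K+1}\,V .
$$
Inserting this in the equality in (7) proves the inequality of Theorem 2, strictly.

Finally, let $M$ be oriented. The signature formula $12\pi^2\tau(M)=\int(|W^+|^2-|W^-|^2)$ (see [2]) gives $\int|W|^2\ge12\pi^2|\tau(M)|$. Hence
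$$
4\pi^2\bigl(2\chi(M)-3|\tau(M)|\bigr)\ \ge\ \frac V{24}\cdot\frac{3+6K-K^2}{K+1},
$$
with strict inequality if $K>1$. The right side is positive for $K=1$ and nonnegative for $1<K\le3+2\sqrt3$. In both cases $2\chi(M)>3|\tau(M)|$. ∎
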